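\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm,cite}
\usepackage{hyperref}
\input xy
\xyoption{all}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\K}{\mathbf K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{The Index of Elliptic Operators Associated with\\ Lie Groups of Quantized Canonical Transformations}
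\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an index theorem for elliptic $G$-operators, where $G$ is a Lie group with finitely many components, represented by quantized canonical transformations on a closed manifold. The action need not be proper or isometric, and the transverse cotangent space, which carries the symbol, may be singular. The index equals the invariant part of the index of a transversally elliptic symbol for a maximal compact subgroup. This holds for all elliptic operators if $G$ acts amenably or has the Haagerup property, and for every $G$ if the inverse symbol is integrable. An example for $SL_3(\R)$ shows that some condition of this kind is necessary. For flows, the index is a characteristic number of a family of Wiener--Hopf operators along the bicharacteristics.
\end{abstract}

\tableofcontents

\section{Introduction}

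Consider a closed manifold $M$ and a unitary representation $g\mapsto\Phi_g$ of a Lie group $G$ on $L^2(M)$ by quantized canonical transformations. Savin, Schrohe and Sternin \cite{SSS} associated with these data the $G$-operators
\begin{equation}\label{gop}
 1+D,\qquad D=\int_G D_g\Phi_g\,dg,
\end{equation}
with pseudodifferential coefficients $D_g$ of order zero. The symbol of $D$ lies in the crossed product $C(S^*_GM)\rtimes G$, where $S^*_GM\subset S^*M$ is the set on which all Hamiltonians of the action vanish. They proved that $1+D$ is Fredholm if its symbol is invertible. The computation of the index was left open, and is posed as a problem in \cite{SS1}.

Most of the work on this problem concerns discrete groups. A single transformation gives the Atiyah--Weinstein problem, solved in \cite{EM,LNT}. Algebraic index theory for discrete groups was developed in \cite{GKN,SS1}, and groups of metaplectic operators were treated in \cite{SS2}. For groups of positive dimension, the results known to us concern shift operators or compact groups. Sternin \cite{Ste} and Savin \cite{Sav} treated shifts by a compact Lie group; see also the recent Fredholm criteria in \cite{BSS}. Perrot \cite{Per} obtained local formulas in cyclic cohomology for shifts by Lie groupoids. Boutet de Monvel, Leichtnam, Tang and Weinstein \cite{BLTW} studied the equivariant index for compact groups of contact transformations, modulo finite-dimensional representations. The general case has three further difficulties: the action on $S^*M$ is not proper, it does not come from $M$, and $S^*_GM$ is not a manifold.

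In this paper we solve the index problem for Lie groups with finitely many components. Let $K\subset G$ be a maximal compact subgroup, and write $\fg=\fk\oplus\fp$. In Section \ref{sec-top} we assign to the symbol a class $\xi(D)$ in the $K$-equivariant topological $K$-theory of $T^*_GM\times\fp^*$. We also construct two direct images: $j_!$, defined by the moment map, and $\lambda_!$, defined by the canonical one-form. Finally, the action of the $\Phi_g$ on Gaussian wave packets defines an equivariant line bundle $L$. The main result, Theorem \ref{main} in Section \ref{sec-thm}, is the formula
\begin{equation}\label{formula}
 \ind(1+D)=\Bigl[\ind_K\lambda_!\bigl(L\otimes j_!\xi(D)\bigr)\Bigr]^K .
\end{equation}
Its right-hand side is the multiplicity of the trivial representation in Atiyah's index \cite{Ati} of a transversally elliptic symbol on the $K$-manifold $T^*M\setminus0$. No assumption is made on the singularities of $S^*_GM$. The formula holds for every elliptic operator if $G$ acts amenably on $S^*_GM$ or has the Haagerup property. This includes all compact groups, all solvable groups, $SO(n,1)$ and $SU(n,1)$. For the remaining groups it holds whenever the inverse symbol is integrable over $G$.

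The analytic work is done in Section \ref{sec-aux}. We use deformations with two small parameters. The set on which such a deformation concentrates depends on the ratio of the parameters, and the two extreme ratios give two expressions for the same integer. One such deformation reduces $G$ to $K$, and a second one replaces quantized canonical transformations by shifts. We rely on several known constructions: asymptotic morphisms and the contraction of $G$ to its motion group \cite{CH,Con,BCH}, Kasparov's element $\gamma$ \cite{Kas}, wave packets \cite{CF}, and symbols pushed off the zero section \cite{Ati,Par}. The second deformation is modelled on the multiplicative property of the index in \cite{AS}.

Section \ref{sec-ex} makes \eqref{formula} explicit when $K$ acts freely on $S^*_GM$, when $G=\R$, and when $K$ is a circle. It also contains an elliptic $SL_3(\R)$-operator of index $-1$ whose trajectory symbols are all close to the identity, so the hypotheses of the theorem cannot simply be omitted. The appendix contains the required facts about wave packets and the motion group.

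\section{The Topological Index}\label{sec-top}

\paragraph{$G$-operators.}
Let $n=\dim M$, let $W=T^*M\setminus 0$, and put $\lambda=p\,dx$ and $\omega=d\lambda$. We regard $L^2(M)$ as a space of half-densities. Throughout, $G$ is a Lie group with finitely many components which acts smoothly on $W$ by homogeneous canonical transformations. As in \cite[Section 3]{SSS}, $\Phi$ is a unitary representation of the form
$$
 \Phi_g=\Phi'_g+R_g .
$$
Here $\Phi'_g$ is a smooth family of classical Fourier integral operators of order zero associated with the transformations $g$, and $R_g$ is a norm continuous family of compact operators.

An element $V\in\fg$ generates a vector field $V_W$ on $W$, with Hamiltonian $\mu_V=\lambda(V_W)$. These functions form the moment map $\mu:W\to\fg^*$. Fix a maximal compact subgroup $K$ and a $K$-invariant complement $\fp$ to $\fk$, and identify $\fp^*$ with the annihilator of $\fk$ in $\fg^*$. We put
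$$
 W_G=\mu^{-1}(0),\qquad W_K=\mu^{-1}(\fp^*),\qquad \Sigma=W_G/\R_+ .
$$
Thus $W_G=T^*_GM$ is the transverse cotangent space and $\Sigma=S^*_GM$.

Crossed products are maximal unless stated otherwise. We write $\cB$ and $\cK$ for the bounded and the compact operators. We write $\K$ for $K$-theory, taken with compact supports in the case of spaces.

The coefficients in \eqref{gop} form a compactly supported norm continuous family, and we allow them to be square matrices. The symbol $\sigma(D)$ is the function $g\mapsto\sigma(D_g)|_\Sigma$. By \cite[Lemmas 1 and 2]{SSS}, the assignment $\sigma(D)\mapsto D$ extends to a homomorphism
\begin{equation}\label{Q}
 Q:C(\Sigma)\rtimes G\longrightarrow\cB/\cK .
\end{equation}
The operator $1+D$ is \emph{elliptic} if $1+\sigma(D)$ is invertible over $(C(\Sigma)\rtimes G)^+$.

\paragraph{The class of the symbol.}
Attach the sphere at infinity to obtain $\overline W=W\cup S^*M$ and $\overline W_G=W_G\cup\Sigma$. The extension
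\begin{equation}\label{ext}
 0\to C_0(W_G)\rtimes G\to C_0(\overline W_G)\rtimes G\to C(\Sigma)\rtimes G\to0
\end{equation}
assigns to an elliptic operator the class
$$
 [\sigma(D)]=\partial[1+\sigma(D)]\in\K_0(C_0(W_G)\rtimes G).
$$
Boundary maps are normalized so that the one for $\cK\subset\cB$ is the Fredholm index.

We pass to topological $K$-theory by means of the motion group $G_0=\fp\rtimes K$. Let $A$ be a separable $G$-$C^*$-algebra, on which $G_0$ acts through $K$. The Fourier transform $\varphi\mapsto\int_\fp\varphi(v,k)e^{-i\langle\alpha,v\rangle}dv$, $\alpha\in\fp^*$, identifies $A\rtimes G_0$ with $(A\otimes C_0(\fp^*))\rtimes K$. For $\varphi\in C_c(G_0,A)$ and small $t>0$, let $\theta_t\varphi\in C_c(G,A)$ be the density of the image of the measure $\varphi(v,k)\,dv\,dk$ under
$$
 (v,k)\longmapsto\exp(tv)k .
$$
In the coordinates $(v,k)$, the group law of $G$ converges smoothly on compact sets to that of $G_0$ as $t\to0$. Hence $\theta_t$ preserves products and adjoints up to $o(1)$ in the $L^1$-norm, and it induces a map
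$$
 \theta_*:\K_*(A\rtimes G_0)\longrightarrow\K_*(A\rtimes G).
$$
Kasparov's idempotent $\gamma\in KK^G(\C,\C)$ acts on $\K_*(A\rtimes G)$. The following is the Connes--Higson description of the assembly map \cite[Section II.10]{Con}, with coefficients. A proof is given in the appendix.

\begin{proposition}\label{assembly}
The map $\theta_*$ is an isomorphism onto $\gamma\K_*(A\rtimes G)$. The element $\gamma x$ depends only on the image of $x$ in the $K$-theory of the reduced crossed product.
\end{proposition}

We can therefore define
\begin{equation}\label{xi}
 \xi(D)\in\K_K(W_G\times\fp^*)\qquad\text{by}\qquad\theta_*\xi(D)=\gamma[\sigma(D)].
\end{equation}
This class is determined by the regular representations of $\sigma(D)$, that is, by the trajectory symbols of \cite{SSS}.

\paragraph{The direct image $j_!$.}
Consider the locally compact $K$-space
\begin{equation}\label{N}
 \mathcal N=\{(w,\alpha,s)\in W\times\fp^*\times[0,1]\mid\mu(w)=s\alpha\}.
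\end{equation}
Its fibre over $s=0$ is $W_G\times\fp^*$. The complement of this fibre is $W_K\times(0,1]$, whose equivariant $K$-theory vanishes. Every class on the fibre over $0$ thus extends uniquely to $\mathcal N$. Restricting the extension to $s=1$, we obtain
$$
 j_!:\K_K(W_G\times\fp^*)\longrightarrow\K_K(W_K).
$$

\paragraph{The direct image $\lambda_!$.}
For a Hermitian vector bundle $E$, let $\beta_E$ be its Thom class, given by the Koszul complex $\Lambda^*E^*$ with contraction by the point of $E$. We represent it with support in the open unit ball bundle. Choose a $K$-invariant almost complex structure $J$ on $W$ such that $\omega(\cdot,J\cdot)$ is a Riemannian metric, and give $T^*W$ the dual complex structure. As in \cite{Ati}, $T^*_KW\subset T^*W$ denotes the set of covectors, including the zero covectors, which annihilate the $K$-orbits. The graph of $\lambda$ meets $T^*_KW$ exactly over $W_K$.

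Let $\xi\in\K_K(W_K)$. By continuity of $K$-theory, $\xi$ comes from a class $\widetilde\xi$ on a set
$$
 O_\varepsilon=\{w\in O\mid\ |\mu(w)|_\fk|\le\varepsilon\},
$$
where $O\subset W$ is open, invariant and relatively compact. If $\rho>0$ is small, then the conditions $(w,\eta)\in T^*_KW$, $w\in O$ and $|\eta-\lambda(w)|<\rho$ imply $w\in O_\varepsilon$. Hence the product
\begin{equation}\label{push}
 \lambda_!\xi=\widetilde\xi(w)\cdot\beta_{T^*W}\Bigl(\frac{\eta-\lambda(w)}{\rho}\Bigr)\in\K_K(T^*_KW)
\end{equation}
is defined. It does not depend on the choices, since two extensions of $\xi$ agree after $O$ is enlarged and $\varepsilon$ is decreased. In other words, $\lambda_!\xi$ is the Dolbeault symbol of $W$, twisted by $\xi$ and translated to the graph of $\lambda$.

A class in $\K_K(T^*_KW)$ has an index $\ind_K$, which is a possibly infinite integer combination of irreducible representations. It is defined by excision to a closed $K$-manifold \cite{Ati}, and is given in cohomological terms by the formula of Berline and Vergne \cite{BV}. We write $[\,\cdot\,]^K$ for the multiplicity of the trivial representation.

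\paragraph{The vacuum bundle.}
Fix any Riemannian metric on $M$. For $w=(x,p)\in W$ let $\cH_w=L^2(T_xM)$. Normal coordinates $z$ at $x$ identify $T_wW$ with $T^*(T_xM)$, so a function $a$ on $T_wW$ has a Weyl quantization $\Op^W(a)$ on $\cH_w$. Define $\iota_{w,r,h}:\cH_w\to L^2(M)$ by
\begin{equation}\label{iota}
 (\iota_{w,r,h}f)(z)=r^{-n/2}\chi(z)e^{ipz/h}f(z/r),\qquad \iota_{w,h}=\iota_{w,\sqrt h,h},
\end{equation}
where $\chi$ is a fixed radial cutoff function, equal to one near $z=0$ and supported within the injectivity radius.

\begin{proposition}\label{packets}
There are unitary operators $m(g,w):\cH_w\to\cH_{gw}$, strongly continuous in $(g,w)$, such that
$$
 \|\Phi_g\iota_{w,h}f-\iota_{gw,h}m(g,w)f\|\longrightarrow0\qquad\text{as }h\to0,
$$
uniformly for $(g,w,f)$ in compact sets. They satisfy $m\Op^W(a)m^*=\Op^W(a\circ dg^{-1})$.
\end{proposition}

This is the usual propagation of wave packets; see the appendix. Since $\Phi$ is a representation, the operators $m(g,w)$ define an action of $G$ on the Hilbert bundle $\cH$. Let $L_w\subset\cH_w$ be the line of ground states of the harmonic oscillator $\Op^W(\omega(u,Ju))$. The group $K$ preserves $J$, so these lines form a $K$-equivariant line bundle $L$ over $W$.

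\begin{remark}\label{shifts}
If $K$ acts by shifts, we can take a $K$-invariant metric on $M$ and the almost complex structure which it induces on $T^*M$. Then $e^{-|z|^2/2}$ is an invariant section of $L$, and $L$ is equivariantly trivial. In general it is not. For instance, multiplying $\Phi$ by a character of $G$ multiplies $L$ by the same character.
\end{remark}

\begin{definition}
The \emph{topological index} of an elliptic $G$-operator is the integer
$$
 \ind_t(1+D)=\bigl[\ind_K\lambda_!(L\otimes j_!\xi(D))\bigr]^K .
$$
\end{definition}

\section{The Index Theorem}\label{sec-thm}

\paragraph{Quantizations.}
The proof uses only the following properties of the semiclassical calculus, apart from Proposition \ref{packets} and its refinement in the appendix. The sign $\approx$ means that the difference tends to zero in norm together with the small parameter.

\begin{definition}
Let $Y$ be a second countable locally compact $G$-space with a continuous equivariant map $\mu:Y\to\fg^*$. A \emph{quantization} of $(Y,\mu)$ consists of a strongly continuous unitary representation $U$ on a separable Hilbert space $H$ and positive linear contractions $q_h:C_0(Y)\to\cK(H)$, pointwise continuous in $h\in(0,1]$, such that
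\begin{gather}
 q_h(f)q_h(f')\approx q_h(ff'),\qquad U_gq_h(f)U_g^*\approx q_h(f\circ g^{-1}),\label{Q1}\\
 U_{\exp hV}\,q_h(f)\approx q_h(e^{-i\mu_V}f),\label{Q2}
\end{gather}
uniformly for $g\in G$ and $V\in\fg$ in compact sets.
\end{definition}

We define $Y_G$, $Y_K$ and $j_!$ as for $W$. An asymptotic morphism from $A$ to $B$ is a homomorphism $A\to\mathfrak a(B)=C_b((0,1],B)/C_0((0,1],B)$. It induces a map $\K_*(A)\to\K_*(B)$, see \cite{CH}.

\begin{lemma}\label{lem1}
For every quantization, the formula $q^G_h(\varphi)=\int_Gq_h(\varphi(g))U_g\,dg$ defines an asymptotic morphism from $C_0(Y)\rtimes G$ to $\cK$ which factors through $C_0(Y_G)\rtimes G$.
\end{lemma}

\begin{proof}
By \eqref{Q1}, $q^G$ is a $*$-homomorphism $C_c(G,C_0(Y))\to\mathfrak a(\cK)$. It is bounded by the $L^1$-norm, so it extends to the maximal crossed product. Let $\delta_g*\varphi$ be the left translate of $\varphi$ in the crossed product, and take $g=\exp hV$. Then $\delta_g*\varphi\to\varphi$ in $L^1$, and
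$$
 q_h^G(\varphi)\approx q_h^G(\delta_g*\varphi)\approx U_gq^G_h(\varphi)\approx q_h^G(e^{-i\mu_V}\varphi).
$$
The common zero set of the functions $1-e^{-i\mu_V}$, $V\in\fg$, is $Y_G$. Therefore $q^G$ vanishes on the ideal $C_0(Y\setminus Y_G)\rtimes G$, whose quotient is $C_0(Y_G)\rtimes G$.
\end{proof}

Applying the lemma to $G$ and to $K$, we obtain homomorphisms
$$
 I_G:\K_0(C_0(Y_G)\rtimes G)\longrightarrow\Z,\qquad I_K:\K_K(Y_K)\longrightarrow\Z .
$$

\paragraph{The index formula.}

\begin{theorem}\label{main}
Let $1+D$ be an elliptic $G$-operator. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[a)] $(1+\sigma(D))^{-1}-1$ is a matrix over $L^1(G,C(\Sigma))$;
\item[b)] the action of $G$ on $\Sigma$ is amenable;
\item[c)] $G$ has the Haagerup property.
\end{enumerate}
Then
$$
 \ind(1+D)=\ind_t(1+D).
$$
More generally, this equality holds whenever $\gamma[\sigma(D)]=[\sigma(D)]$.
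\end{theorem}

\begin{proof}
1. We use the diagram
\begin{equation}\label{diagram}
\xymatrix@C=14mm{
 \K_K(W_G\times\fp^*)\ar[r]^-{j_!}\ar[d]_{\theta_*} & \K_K(W_K)\ar[r]^-{\lambda_!(L\otimes\,\cdot\,)}\ar[d]^{I_K} & \K_K(T^*_KW)\ar[dl]^{[\ind_K]^K}\\
 \K_0(C_0(W_G)\rtimes G)\ar[r]_-{I_G} & \Z
}
\end{equation}
and three lemmas, which are proved in Section \ref{sec-aux}. The first one identifies the bottom arrow.

\begin{lemma}\label{lem2}
Semiclassical pseudodifferential operators and the representation $\Phi$ give a quantization of $(W,\mu)$, and $\ind(1+D)=I_G[\sigma(D)]$ for every elliptic $G$-operator. Similarly, if $N$ is a closed $K$-manifold, then semiclassical operators and shifts give a quantization of $T^*N$, for which $I_K=[\ind_K]^K$ on $\K_K(T^*_KN)$.
\end{lemma}

The other two state that the square and the triangle commute.

\begin{lemma}\label{lem3}
For every quantization, $I_G\theta_*=I_Kj_!$.
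\end{lemma}

\begin{lemma}\label{lem4}
For the quantization of $W$ and every $\xi\in\K_K(W_K)$, we have $I_K(\xi)=[\ind_K\lambda_!(L\otimes\xi)]^K$.
\end{lemma}

If $\gamma[\sigma(D)]=[\sigma(D)]$, then $[\sigma(D)]=\theta_*\xi(D)$, and the lemmas give
$$
 \ind(1+D)=I_G\theta_*\xi(D)=I_Kj_!\xi(D)=\ind_t(1+D).
$$

2. It remains to show that each of the three conditions implies $\gamma[\sigma(D)]=[\sigma(D)]$. Put $A=C_0(W_G)$. The subgroup $\gamma\K_*(A\rtimes G)$ is the range of the maximal Baum--Connes assembly map. In case c), this map is bijective by the theorem of Higson and Kasparov \cite{HK}. In case b), the action on $W_G$ is amenable too, because $W_G$ maps equivariantly to $\Sigma$. The assembly map is then bijective by Tu's theorem on amenable groupoids \cite{Tu}; the assembly maps of the group and of the action groupoid are identified in \cite{CEO}.

3. Consider case a). The sequence \eqref{ext} is also exact for the $L^1$-algebras, so $[\sigma(D)]$ comes from $\K_0(L^1(G,A))$. Let $G'$ be the image of $G$ in the automorphism group of the semisimple Lie algebra $\fg/\operatorname{rad}\fg$. This is a closed linear group with finitely many components, and the kernel of $G\to G'$ is amenable. Hence $\gamma$ is the pullback of the corresponding element $\gamma'$ of $G'$ \cite[Theorem 5.9]{Kas}.

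We now use two results of Lafforgue \cite{Laf1}; see also \cite[Sections 1.5 and 1.8]{Laf2}. First, for closed subgroups of reductive Lie groups, $\gamma'$ is homotopic to $1$ through Banach cycles whose representations have arbitrarily small exponential growth. Second, Banach cycles descend to $L^1$-algebras with coefficients, compatibly with Kasparov's descent, and elements joined by such homotopies act equally on the $K$-theory of these algebras. Pulling the homotopies back to $G$, we see that $\gamma$ acts as the identity on $\K_0(L^1(G,A))$, and hence on its image in $\K_0(A\rtimes G)$.
\end{proof}

\section{Proofs of the Auxiliary Results}\label{sec-aux}

We call a self-adjoint matrix $e$ over $A^+$ an \emph{almost projection} if its scalar part $e_\infty$ is a projection and $\|e^2-e\|<1/4$. The spectral projection of $e$ for $[1/2,\infty)$, minus $e_\infty$, defines a class $[e]\in\K_0(A)$. This class is constant along continuous paths of almost projections. For $A=\cK$ it is an integer, denoted by $\dim e$. An asymptotic morphism acts on $[e]$ by being applied to $e-e_\infty$ at a small value of the parameter, the real part being taken if necessary.

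Classes in $\K_K(Y_K)=\K_0(C_0(Y_K)\rtimes K)$ are also represented by invariant self-adjoint elements $e\in C_0(Y)^+\otimes\End E$ which are projections over $Y_K$, where $E$ is a finite-dimensional representation. In these terms $I_K[e]$ is the dimension of $q_h(e)$, compressed to $(H\otimes E)^K$, for small $h$.

\subsection{Proof of Lemma \ref{lem2}}

1. For $f\in C_c^\infty(\overline W)$ let $\Op_h(f)$ be the operator with symbol $f(x,hp)$, defined with a fixed partition of unity. The symbols $f(x,hp)$ are bounded in $S^0$ and vanish for $|p|\le c/h$. Consequently $h^{-1}f(x,hp)$ is bounded in $S^1$. The remainders in the formulas for products and adjoints, and in Egorov's theorem for $\Phi'_g$, are therefore $O(h)$ in norm. Moreover, $\Op_h(f)$ and its adjoint tend to zero strongly, so their products with $R_g$ tend to zero in norm, locally uniformly in $g$. Thus $\Op_h$ defines an asymptotic morphism from $C_0(\overline W)$ to $\cB$ which satisfies \eqref{Q1}. It maps $C_0(W)$ to $\mathfrak a(\cK)$. By the Choi--Effros lifting theorem, this restriction is represented by positive contractions $q_h$.

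2. We verify \eqref{Q2}. For $g$ near the identity, $\Phi_g$ is, up to a continuous family of compact operators, a finite sum of operators with kernels
$$
 (2\pi)^{-n}\int e^{i(S(x,g,p)-px')}b_j(x,g,p)\chi_j(x')\,dp .
$$
The generating function $S$ is homogeneous of degree one in $p$, and the Hamilton--Jacobi equation gives
$$
 S(x,\exp hV,p)=xp-h\mu_V(x,p)+O(h^2|p|).
$$
Take $g=\exp hV$. On a region $c\le h|p|\le C$, the function $e^{i(S-xp)}b_j$, considered as a function of $(x,hp)$, converges with all derivatives to $e^{-i\mu_V}$ times the principal part of $b_j$ at the identity of $G$. Since the identity of $G$ is represented by the identity operator, summation over $j$ gives
$$
 \Phi_{\exp hV}\Op_h(f)\approx\Op_h(e^{-i\mu_V}f),\qquad f\in C_c^\infty(W).
$$
By density, \eqref{Q2} follows.

3. Integration over $G$ gives a homomorphism $C_0(\overline W)\rtimes G\to\mathfrak a(\cB)$. We claim that it factors through $C_0(\overline W_G)\rtimes G$. Let $f\in C_c^\infty(\overline W\setminus\overline W_G)$ and $\varphi\in C_c^\infty(G)$, and put $\Phi(\varphi)=\int\varphi(g)\Phi_g\,dg$. Choose a pseudodifferential operator $P$ of order zero whose symbol vanishes on $\Sigma$ and equals one on the support of $f$. Then
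$$
 \Op_h(f)\Phi(\varphi)\approx\Op_h(f)\,P\Phi(\varphi).
$$
The operator $P\Phi(\varphi)$ is compact by \eqref{Q}, and $\Op_h(f)\to0$ strongly. This proves the claim.

We have obtained a morphism from the extension \eqref{ext} to the extension
$$
 0\to\mathfrak a(\cK)\to\mathfrak a(\cB)\to\mathfrak a(\cB/\cK)\to0 .
$$
On the ideal it is $q^G$. On the quotient it is the constant homomorphism $Q$, because the classical principal symbol of $\Op_h(f)$ is $f|_{S^*M}$ for every $h$. Naturality of the boundary map gives $I_G[\sigma(D)]=\ind(1+D)$.

4. For shifts on $N$, the usual semiclassical calculus \cite{Zwo} gives \eqref{Q1} on the whole radial compactification of $T^*N$, and \eqref{Q2} on $T^*N$. The moment map is $\nu_V(y,\eta)=\eta(V_N)$, with zero set $T^*_KN$. This set contains the zero section, so the argument of Step 3 applies unchanged and gives a morphism of extensions. A class in $\K_K(T^*_KN)$ is the relative class of a triple $(E^0,E^1,\sigma)$, where $E^0,E^1$ are equivariant bundles on $N$ and $\sigma$ is a transversally elliptic symbol of order zero. The morphism takes it to the relative class of the Fredholm operator
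$$
 \Op(\sigma):L^2(N,E^0)^K\longrightarrow L^2(N,E^1)^K .
$$
The index of this operator is $[\ind_K\sigma]^K$ by definition. \qed

\subsection{Proof of Lemma \ref{lem3}}

1. Let $A=C_0(Y\times[0,1])$, so that $A\rtimes G_0=C_0(Y\times\fp^*\times[0,1])\rtimes K$. For $\varphi\in C_c(G_0,A)$, let $\varphi_s$ be its restriction to $Y\times\{s\}$. For $t,s\in(0,1]$ put
\begin{equation}\label{T}
 T_{t,s}(\varphi)=\int_{\fp\times K}q_{st}(\varphi_s(v,k))\,U_{\exp(tv)k}\,dv\,dk=q^G_{st}(\theta_t\varphi_s).
\end{equation}
Thus $s$ is the ratio of the Planck constant $h=st$ to the contraction parameter $t$. In Steps 1 and 2, the sign $\approx$ refers to $t\to0$, uniformly in $s$.

The operators \eqref{T} are compact, norm continuous in $(t,s)$ and bounded by $\|\varphi\|_{L^1}$. The coefficients $\varphi_s(v,k)$ lie in a compact subset of $C_0(Y)$, the elements $\exp(tv)k$ lie in a compact subset of $G$, and $h\le t$. So \eqref{Q1} applies uniformly and gives
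$$
 T_{t,s}(\varphi)T_{t,s}(\psi)\approx q^G_{st}(\theta_t\varphi_s*\theta_t\psi_s)\approx T_{t,s}(\varphi*\psi),
$$
and similarly for adjoints. Hence $T$ extends to a homomorphism from $A\rtimes G_0$ to the algebra of bounded continuous $\cK$-valued functions of $(t,s)$, modulo those which are $\approx0$.

2. We claim that $T$ factors through $C_0(\mathcal N)\rtimes K$, with $\mathcal N$ defined for $Y$ as in \eqref{N}. Let $V\in\fg$ have component $V_\fp$ in $\fp$. The coordinates $(v,k)$ of $\exp(stV)$ differ from $(sV_\fp,1)$ by $o(1)$. Translation by $sV_\fp$ in $G_0$ corresponds to multiplication by $e^{-is\langle\alpha,V\rangle}$. Therefore
$$
 U_{\exp(stV)}T_{t,s}(\varphi)\approx T_{t,s}(e^{-is\langle\alpha,V\rangle}\varphi).
$$
By \eqref{Q2}, the left-hand side is also $\approx T_{t,s}(e^{-i\mu_V}\varphi)$. The common zero set of the functions $e^{-is\langle\alpha,V\rangle}-e^{-i\mu_V}$, $V\in\fg$, is exactly $\mathcal N$. The claim follows as in Lemma \ref{lem1}.

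3. Let $\xi\in\K_K(Y_G\times\fp^*)$, and extend it to $\mathcal N$. By density, there is a self-adjoint matrix $e=e_\infty+\varphi$, with $\varphi$ over $C_c(G_0,A)$, whose restriction to $\mathcal N$ is an almost projection representing this extension. By Step 2 there is $t_0>0$ such that $e_\infty+\operatorname{Re}T_{t,s}(\varphi)$ is an almost projection for all $t\le t_0$ and all $s\in(0,1]$. Its dimension $d$ is independent of $(t,s)$. We compute $d$ in two ways.

First take $s=1$ and let $t\to0$. The adjoint of \eqref{Q2} gives
$$
 T_{t,1}(\varphi)\approx\int_Kq_t\Bigl(\int_\fp\varphi_1(v,k)e^{-i\mu_v}\,dv\Bigr)U_k\,dk .
$$
The inner integral is the Fourier transform of $\varphi_1$ at $\alpha=\mu|_\fp$. Over $Y_K$ this is the restriction of $\varphi$ to the fibre of $\mathcal N$ at $s=1$. Hence $d=I_K(j_!\xi)$.

Next fix $t\le t_0$ so small that the restriction of $e_\infty+\operatorname{Re}\theta_t\varphi_0$ to $Y_G$ is an almost projection representing $\theta_*\xi$. As $s\to0$, the difference $T_{t,s}(\varphi)-q^G_{st}(\theta_t\varphi_0)$ tends to zero. Hence $d=I_G(\theta_*\xi)$. \qed

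\subsection{Proof of Lemma \ref{lem4}}

Only the group $K$ occurs in this subsection, and moment maps take values in $\fk^*$. After averaging, we may assume that the maps $q_h$ are exactly equivariant. For a locally compact $K$-space $B$, the maps $1\otimes q_h:C_0(B\times Y)\to C_0(B,\cK(H))$ form an equivariant asymptotic morphism. It induces a family index
$$
 q_*:\K_K(B\times Y)\longrightarrow\K_K(B),
$$
which is natural in $B$ and commutes with multiplication by classes on $B$.

\paragraph{Two Planck constants.}

\begin{proposition}\label{product}
Let $q^0$ and $q^1$ be quantizations of $(Y^0,\mu^0)$ and $(Y^1,\mu^1)$, and let
$$
 \mathcal Z=\{(y^0,y^1,s)\in Y^0\times Y^1\times[0,1]\mid(1-s)\mu^0(y^0)+s\mu^1(y^1)=0\}.
$$
Suppose that $\kappa\in\K_K(\mathcal Z)$ has restrictions $\kappa_0\in\K_K(Y^0_K\times Y^1)$ at $s=0$ and $\kappa_1\in\K_K(Y^0\times Y^1_K)$ at $s=1$. Then
$$
 I^0_K(q^1_*\kappa_0)=I^1_K(q^0_*\kappa_1).
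$$
\end{proposition}

\begin{proof}
1. Represent $\kappa$ by an invariant self-adjoint element $e$ of $C_0(Y^0\times Y^1\times[0,1])^+\otimes\End E$ which is a projection over $\mathcal Z$. For $h_0,h_1\in(0,1]$ put
$$
 s=\frac{h_0}{h_0+h_1},\qquad h=(1-s)h_0=sh_1,\qquad T(f)=(q^0_{h_0}\otimes q^1_{h_1})(f_s).
$$
Positive maps on commutative $C^*$-algebras are completely positive, so $T$ is a contraction. It is equivariant, and asymptotically multiplicative as $(h_0,h_1)\to(0,0)$. Applying \eqref{Q2} to $(1-s)V$ in the first factor and to $sV$ in the second, we get
$$
 (U^0\otimes U^1)_{\exp hV}\,T(f)\approx T\bigl(e^{-i((1-s)\mu^0_V+s\mu^1_V)}f\bigr).
$$
Let $\Pi$ be the projection onto $(H^0\otimes H^1\otimes E)^K$. Since $E$ is finite-dimensional, $\Pi\,(U^0\otimes U^1)_{\exp hV}\approx\Pi$. It follows that $\Pi T(f)\approx0$ for every $f$ which vanishes on $\mathcal Z$, in particular for $f=e^2-e$. Thus $T(e)$ is an almost projection on the range of $\Pi$ for all small $h_0,h_1$, and its dimension $d$ does not depend on them.

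2. Fix a small $h_1$ and put $e'=(1\otimes q^1_{h_1})(e_0)$. Its restriction to $Y^0_K$ represents $q^1_*\kappa_0$. As $h_0\to0$ we have $s\to0$, and so $T(e)\approx(q^0_{h_0}\otimes1)(e')$. Up to an arbitrarily small error, $e'-e_\infty$ takes values in $\End(E'\otimes E)$, where $E'\subset H^1$ is a finite-dimensional invariant subspace. Hence $d=I^0_K(q^1_*\kappa_0)$. Exchanging the factors gives $d=I^1_K(q^0_*\kappa_1)$.
\end{proof}

\paragraph{The class of the diagonal.}
Let $B\subset W$ be compact and invariant, and let $\exp$ be the exponential map of the invariant metric $\omega(\cdot,J\cdot)$. For small $\rho$, define $\Delta\in\K_K(B\times W)$ by
$$
 \Delta(w,\exp_wu)=\beta_{TW}(u/\rho).
$$

\begin{proposition}\label{diagonal}
For the quantization of $W$ we have $q_*\Delta=[L|_B]$.
\end{proposition}

\begin{proof}
1. Represent $\beta_{TW}$ by a smooth projection $e_\infty+a(u)$ on $\Lambda^*T^*_wW$, equivariant under the unitary group of $T_wW$. Here $e_\infty$ projects onto the odd forms and $a$ is supported in the open unit ball. For $w=(x,p)\in B$, use the canonical coordinates associated with the normal chart at $x$ and set
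$$
 a_{w,r}(z,\zeta)=a\bigl(r^{-1}\exp_w^{-1}(rz,p+r\zeta)\bigr),\qquad 0<r\le r_0 .
$$
For small $r_0$ these functions have uniformly bounded supports. They extend smoothly to $r=0$, with $a_{w,0}=a$. Let $\Op^W_\hbar$ be the Weyl quantization with Planck constant $\hbar$, and put
$$
 e_{r,\hbar}(w)=e_\infty+\iota_{w,r,h}\Op^W_\hbar(a_{w,r})\iota_{w,r,h}^*,\qquad h=r^2\hbar .
$$
This operator acts on $L^2(M)\otimes\Lambda^*T^*_wW$. As $\hbar\to0$, it is a projection up to $o(1)$ by the product formula. It is also $K$-equivariant in $w$ up to $o(1)$, by Proposition \ref{egorov} in the appendix and the equivariance of $\exp$. Both estimates are uniform in $w\in B$ and $r\in(0,r_0]$. Averaging over $K$, we obtain invariant almost projections for all small $\hbar$. Their class in $\K_K(B)$ is independent of $r$ and $\hbar$.

For $r=r_0$, the operator $e_{r,\hbar}(w)-e_\infty$ is an $h$-pseudodifferential operator with principal symbol $a(r_0^{-1}\exp_w^{-1}(\cdot))$. The class is therefore $q_*\Delta$.

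2. Now fix $\hbar$ and let $r\to0$. After a dilation of $z$ by $\sqrt\hbar$ we obtain
$$
 e_{r,\hbar}(w)\approx e_\infty+\iota_{w,h}A(w)\iota_{w,h}^*,\qquad A(w)=\Op^W\bigl(a(\sqrt\hbar\,\cdot)\bigr).
$$
The family $A$ of compact operators on $\cH\otimes\Lambda^*T^*W$ is $K$-invariant by Proposition \ref{packets}. Up to a small error, we can compress it to the invariant subbundle of finite rank formed by the first few eigenspaces of the harmonic oscillator. On this subbundle, $\iota_{w,h}$ is isometric and equivariant up to $o(1)$ in norm, again by Proposition \ref{packets}. Averaging and polar decomposition turn it into an equivariant isometric bundle map. Hence $q_*\Delta=[e_\infty+A]$.

3. Creation operators identify $\cH$ equivariantly with the completion of $L\otimes\Sym(T^*W)$, and $A$ acts trivially on the factor $L$. So $[e_\infty+A]$ is the product of $[L]$ and the virtual bundle associated with an element of $R(U(n))$. This element is the image of $\beta_{\C^n}$ under Weyl quantization on $\C^n=T^*\R^n$, with complex coordinates $p_j+ix_j$.

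As in Step 4 of the proof of Lemma \ref{lem2}, now with the Shubin calculus and the radial compactification of $\C^n$, this image is the equivariant index of the quantized Koszul complex. The quantizations of $p_j+ix_j$ are the creation operators. The quantized complex is thus the Koszul resolution $\Lambda^*(\C^n)^*\otimes\Sym(\C^n)^*$ of the trivial representation, and its index is $1$; compare \cite{SS2}.
\end{proof}

\paragraph{Proof of Lemma \ref{lem4}.}
1. Let $\widetilde\xi\in\K_K(O_\varepsilon)$ extend $\xi$ as in \eqref{push}. An invariant radial function identifies $W$ with $S^*M\times\R$. So a neighbourhood of the closure of $O$ embeds equivariantly in the closed manifold $N=S^*M\times S^1$. Give $N$ an invariant metric which equals $\omega(\cdot,J\cdot)$ near this closure. We apply Proposition \ref{product} to $Y^0=W$ and $Y^1=T^*N$. The moment maps of these two spaces are related by
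\begin{equation}\label{moment}
 \nu(y,\lambda(y))=\mu(y).
\end{equation}
Consider the open set of points $(w,y,\eta)\in W\times T^*N$ of the form
$$
 w\in O,\qquad y=\exp_wu,\qquad\eta=\lambda(y)+\zeta,\qquad|u|,|\zeta|<\rho .
$$
Here and below, nearby fibres are identified by parallel transport for an invariant Hermitian connection. If $(w,y,\eta,s)\in\mathcal Z$ for such a point, then \eqref{moment} gives $\mu(w)=O(\rho)$, uniformly in $s$. So $w\in O_\varepsilon$ if $\rho$ is small, and we can define
$$
 \kappa=\widetilde\xi(w)\cdot\beta_{TW}(u/\rho)\cdot\beta_{T^*W}(\zeta/\rho)\in\K_K(\mathcal Z).
$$

2. We compute $q^1_*\kappa_0$. Put $E=T_wW$, and identify $E^*$ with the conjugate space $\overline E$ by the metric. The pair $(u,\zeta)$ is a chart of $T^*N$ centred at $(w,\lambda(w))$. With respect to the splitting into horizontal and vertical vectors, its differential is $(u,\zeta)\mapsto(u,\zeta+\nabla_u\lambda)$. This map is equivariantly homotopic to the identity.

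For the almost complex structure on $T^*N$ induced by the metric, the tangent space is $E\otimes_\R\C$, with coordinate $\zeta+iu$. The map
$$
 (u,\zeta)\longmapsto(\zeta+Ju,\ \zeta-Ju)
$$
is a complex isomorphism of this space onto $E\oplus\overline E$. As a real automorphism of $E\oplus E$, it is given by a constant matrix in $GL_2(\C)$, with $i$ acting as $J$. So it too is equivariantly homotopic to the identity.

It follows that $\beta_{TW}(u/\rho)\beta_{T^*W}(\zeta/\rho)$ is the class $\Delta$ for the manifold $T^*N\setminus0$, at the point $(w,\lambda(w))$. Note that $\lambda(w)\ne0$. Proposition \ref{diagonal}, applied to the shifts on $N$, and Remark \ref{shifts} now give
$$
 q^1_*\kappa_0=\xi .
$$

3. We compute $q^0_*\kappa_1$. Here $(y,\eta)\in T^*_KN$, and we write $w=\exp_yu'$. Since $\mu(y)=O(\rho)$, we have $|\mu|\le\varepsilon$ on the whole geodesic from $y$ to $w$. So $\widetilde\xi(w)$ can be deformed to $\widetilde\xi(y)$. Further, $u=-u'$ to first order, and multiplication by $-1$ does not change a complex Thom class. Hence $\kappa_1=(\lambda_!\xi)(y,\eta)\cdot\Delta(y,w)$. Proposition \ref{diagonal}, applied this time to $\Phi$, gives
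$$
 q^0_*\kappa_1=\lambda_!(L\otimes\xi).
$$
By Proposition \ref{product} and the second part of Lemma \ref{lem2}, we conclude that $I_K(\xi)=[\ind_K\lambda_!(L\otimes\xi)]^K$. \qed

\section{Examples and Remarks}\label{sec-ex}

In Items 1--3 we assume that $1+D$ satisfies the hypotheses of Theorem \ref{main}, and we write $\xi'=L\otimes j_!\xi(D)$.

\medskip
1. Suppose that $K$ acts freely on $\Sigma$. Then it acts freely on an invariant open cone $U\supset W_G$, and $X=(W_K\cap U)/K$ is a symplectic manifold. The construction of $j_!$ can be carried out in $U$, so $\xi'$ defines a class in $\K(X)$.

\begin{corollary}\label{free}
With the symplectic orientation of $X$,
$$
 \ind(1+D)=\int_X\ch(\xi')\Td(X).
$$
In particular, if $G$ is connected, simply connected and solvable, then every elliptic $G$-operator satisfies
$$
 \ind(1+D)=\int_{T^*M}\ch\bigl(j_!\xi(D)\bigr)\Td(TM\otimes\C).
$$
\end{corollary}

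\begin{proof}
For a free action, the invariant part of the index is the index of the induced symbol on $T^*(U/K)=T^*_KU/K$, see \cite[Lecture 3]{Ati}. The graph of $\lambda$ is transversal to $T^*_KU$, because $\mu|_\fk$ is a submersion on $U$. So $\lambda$ embeds $X$ in $T^*(U/K)$, with normal bundle induced by $T^*W$, and $\lambda_!$ becomes the Thom homomorphism. The stable complex tangent bundles of $X$ and of $T^*(U/K)$ are induced by $TW-\fk_\C$ and $TW+T^*W-\fk_\C$, respectively. The Chern character of $\beta_{T^*W}$ is the cohomological Thom class divided by $\Td(T^*W)$. The first formula now follows from the Atiyah--Singer formula.

In the solvable case $K$ is trivial and $X=W$. The bundle $L$ is trivialized by evaluating ground states at $z=0$.
\end{proof}

If the action of $K$ is only locally free, the same argument gives the orbifold Riemann--Roch number $RR(X,\xi')$, which is computed by Kawasaki's formula \cite{Kaw}. In both cases $\Sigma$ itself may be singular.

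\medskip
2. Let $G=\R$. The moment map is a single Hamiltonian $\mu$, and $\Sigma$ is its zero set in the unit cosphere bundle. The trajectory symbol of $1+D$ at $w\in\Sigma$ acts on functions on the bicharacteristic $\tau\mapsto\tau\cdot w$. Compress it to the forward half of this curve:
$$
 (T_wf)(\tau)=f(\tau)+\int_0^\infty\sigma(D_{\tau-\tau'})(\tau\cdot w)f(\tau')\,d\tau',\qquad\tau>0 .
$$
These operators form an operator $T$ on the Hilbert module $C(\Sigma,L^2(\R_+))$. It is Fredholm, since the trajectory symbols commute with the characteristic function of $\R_+$ modulo $C(\Sigma,\cK)$; this is the Wiener--Hopf extension of \cite{Rie}. Its index $\ind T\in\K(\Sigma)$ extends to a neighbourhood of $\Sigma$ in $S^*M$. Let $c$ be a regular value of $\mu|_{S^*M}$. Orient the level set $\Sigma_c$ so that $d\mu\wedge d|p|$, followed by the orientation of $\Sigma_c$, gives the orientation $\omega^n$.

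\begin{corollary}\label{flows}
For every elliptic $\R$-operator and every regular value $c$ sufficiently close to zero,
$$
 \ind(1+D)=\int_{\Sigma_c}\ch(\ind T)\Td(TM\otimes\C).
$$
\end{corollary}

\begin{proof}
Both sides depend additively on the class of the symbol in $\K_1(C(\Sigma)\rtimes\R)$. By Proposition \ref{assembly} and Bott periodicity, this group is generated by the classes $\theta_*[a]$, where
$$
 a(w,\alpha)=1-e(w)+e(w)\frac{\alpha-i}{\alpha+i}
$$
and $e$ is a matrix projection over $\Sigma$. After a dilation of $\tau$, the trajectory symbol of $\theta_ta$ is $a((t\tau)\cdot w,-i\partial_\tau)$. Letting $t$ go to zero gives a homotopy of Fredholm operators on the Hilbert module. The Wiener--Hopf operator with symbol $(\alpha-i)/(\alpha+i)$ has index one, so $\ind T=[e]$.

The map $\theta_*$ commutes with boundary maps, so $\xi(D)=\partial[a]$. Extend $e$ to a neighbourhood of $\Sigma$, and deform the loop $(\alpha-i)/(\alpha+i)$ to one which equals $1$ for large $|\alpha|$. Then $j_!\xi(D)$ is the class of the elliptic symbol $a(w,\mu(w)/s)$ on $S^*M$, for small $s$. We can deform this symbol until it differs from $1$ only in a collar of $\Sigma_c$. Its class is then the product of $[e]$ and the Bott class of the plane with coordinates $(\mu,|p|)$. The Chern character of the latter has integral one for the orientation $d\mu\wedge d|p|$. It remains to apply Corollary \ref{free}.
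\end{proof}

Suppose that $S^*M$ is connected. Then elliptic $\R$-operators of nonzero index exist if and only if $\mu$ changes sign. Indeed, if it does not, we can choose $\Sigma_c$ empty. If it does, join a point where $\mu<0$ to a point where $\mu>0$ by an embedded arc. The Thom class of the normal bundle of this arc restricts to a class on $\Sigma$, and the corresponding operator has index $\pm1$.

\medskip
3. Let $K=S^1$, as for $G=SL_2(\R)$. Fixed points of $K$ are singular points of $W_K$, and they contribute to the index. Let $V$ generate $\fk$. The normal bundle of a component $F$ of the fixed point set in $W$ splits as $N_+\oplus N_-$, according to the sign of the Hessian of $\mu_V$. Extend $\xi'$ to a set $O_\varepsilon$.

\begin{corollary}
For $0<c<\varepsilon$,
\begin{multline*}
 \ind(1+D)=RR\bigl(\mu_V^{-1}(c)/K,\xi'\bigr)\\
 +\sum_F(-1)^{\rk N_+}\int_F\ch\bigl[\xi'\otimes\det N_+\otimes\Sym(N_+\oplus N_-^*)\bigr]^K\Td(F).
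\end{multline*}
\end{corollary}

\begin{proof}
Let $V^\flat$ be the one-form dual to $V_W$. For an invariant one-form $\vartheta$, the Koszul complex at $\eta-\vartheta$ fails to be exact on $T^*_KW$ only over the zeros of $\vartheta(V_W)$. Along the linear homotopy from $\lambda$ to $\mu_VV^\flat$, this zero set is always $W_K$. For $(\mu_V-c')V^\flat$, $0\le c'\le c$, it is the union of the fixed point set and $\mu_V^{-1}(c')$. So we may replace $\lambda$ by $(\mu_V-c)V^\flat$ in \eqref{push}, and the index splits by excision.

Since $\mu_V$ vanishes at the fixed points, $K$ acts locally freely on $\mu_V^{-1}(c)$. This part gives the first term, as in Item 1. Near $F$ the one-form is a positive multiple of $-V^\flat$. There we use multiplicativity and the index of the pushed symbol on a complex line \cite[Lectures 3 and 6]{Ati}; see also \cite[Section 5]{Par}. On a line $\ell$ in $N_\pm$, the Dolbeault symbol pushed by $\pm V^\flat$ is homotopic to the symbol of $\partial_{\bar z}+z$ and has index $\Sym\ell^*$. Pushed in the opposite direction, it has index $-\ell\otimes\Sym\ell$. This gives the second term. All weights of $N_+\oplus N_-^*$ have the same sign, so only finitely many symmetric powers contribute.
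\end{proof}

\medskip
4. Theorem \ref{main} fails if all of its hypotheses are dropped. Let $G=SL_3(\R)$, let $\Gamma$ be a cocompact lattice, and let $G$ act by shifts on the first factor of $M=G/\Gamma\times S^1$. Then $\Sigma=G/\Gamma\times S^*S^1$. By property (T), there is a projection $\pi\in C^*(G)$ which acts in every unitary representation as the projection onto the invariant vectors. Let $u\in C(S^*S^1)$ be equal to $e^{ix}$ for $p>0$ and to $1$ for $p<0$. As a function on $\Sigma$ it is invariant, so $1+(u-1)\pi$ is invertible, with inverse $1+(u^{-1}-1)\pi$.

Choose a pseudodifferential operator $P$ on $M$ whose symbol restricts to $u-1$ on $\Sigma$. The range of $\Phi(\pi)$ is $L^2(S^1)$, and $1+P\Phi(\pi)$ is triangular with respect to this subspace and its complement. Its diagonal entries are the identity and a pseudodifferential operator on $S^1$ with symbol $u$. So its index is $-1$.

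Now replace $\pi$ by a sufficiently close element $\varphi\in C_c(G)$. Then $1+P\Phi(\varphi)$ is an elliptic $G$-operator of index $-1$. On the other hand, $\pi$ vanishes in the regular representation, so all trajectory symbols of this operator lie within distance $1/2$ of the identity. Its symbol thus has trivial class in the $K$-theory of the reduced crossed product. Since $G$ is exact, the same is true of $[\sigma(D)]$, and Proposition \ref{assembly} gives $\ind_t=0$. In particular, no formula which depends only on the class of the symbol in the reduced crossed product can hold for all elliptic $SL_3(\R)$-operators.

\section{Appendix}

\subsection{Quantized Canonical Transformations at Small Scales}

For $w=(x,p)$, the rescaled coordinates $(z,\zeta)$ describe the point $(rz,p+r\zeta)$ in the normal chart at $x$. Let $g_r$ be the transformation $g$, written in the rescaled coordinates at $w$ and at $gw$. It extends smoothly to $r=0$, where it equals $dg$.

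\begin{proposition}\label{egorov}
Let $(g,w)$ range over a compact set, and let $a$ range over a bounded subset of $C_c^\infty(T^*\R^n)$. If $r_0$ is small, then
$$
 \Phi_g\,\iota_{w,r,h}\Op^W_\hbar(a)\iota_{w,r,h}^*\,\Phi_g^*\approx\iota_{gw,r,h}\Op^W_\hbar(a\circ g_r^{-1})\iota_{gw,r,h}^*
$$
as $\hbar=h/r^2\to0$, uniformly in $g$, $w$, $a$ and $r\in(0,r_0]$.
\end{proposition}

\begin{proof}[Proof of Propositions \ref{packets} and \ref{egorov}]
1. Both statements are local in $(g,w)$. By \cite[Section 25.3]{Hor}, there are coordinates in which $w=(y_0,\eta_0)$, $gw=(x_0,p_0)$, and $g$ has a generating function $S(x,\eta)$, homogeneous of degree one in $\eta$. Microlocally near $w$, and up to a continuous family of compact operators, we have
\begin{equation}\label{local}
 \Phi_gf(x)=(2\pi)^{-n}\iint e^{i(S(x,\eta)-y\eta)}b(x,\eta)f(y)\,dy\,d\eta .
\end{equation}
Here $b$ is homogeneous of degree zero, and $|b|^2=|\det S''_{x\eta}|$ by unitarity. The passage between these coordinates and normal coordinates is itself an operator of the form \eqref{local}, and both statements are compatible with composition. So we may define the maps \eqref{iota} in the present coordinates.

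2. Let $\psi$ and $\psi'$ be fixed cutoff functions near $\eta_0$ and $y_0$. In the rescaled variables, $\psi(hD_y)\psi'(y)$ becomes $\psi(\eta_0+r\hbar D_z)\psi'(y_0+rz)$. This operator acts as the identity up to $o(1)$ in both situations: on the range of $\Op^W_\hbar(a)$ as $\hbar\to0$, uniformly for $r\le r_0$, and on a fixed function as $r\to0$ with $\hbar=1$. In both situations $h\to0$. The product of the error in \eqref{local} with $\psi(hD_y)\psi'$ then tends to zero in norm, so we may ignore this error.

3. Substitute $x=x_0+rz$, $y=y_0+rz'$ and $\eta=(\eta_0+r\zeta)/h$. At $(x_0,\eta_0)$ we have $S'_x=p_0$ and $S'_\eta=y_0$, and Euler's identity gives $S=y_0\eta_0$. The constant and linear terms of the phase therefore cancel against the oscillating factors in \eqref{iota}. The operator \eqref{local} becomes
\begin{equation}\label{rescaled}
 f\longmapsto(2\pi\hbar)^{-n}\iint e^{i(S_r(z,\zeta)-z'\zeta)/\hbar}\,b(x_0+rz,\eta_0+r\zeta)f(z')\,dz'\,d\zeta,
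\end{equation}
where
$$
 S_r(z,\zeta)=r^{-2}\bigl(S(x_0+rz,\eta_0+r\zeta)-y_0\eta_0-rp_0z-ry_0\zeta\bigr).
$$
The function $S_r$ is smooth up to $r=0$ and generates $g_r$. On compact sets of $(z,\zeta)$, formula \eqref{rescaled} thus defines a smooth family of semiclassical Fourier integral operators, unitary to leading order, whose parameter $r$ runs over the compact interval $[0,r_0]$. The semiclassical Egorov theorem \cite{Zwo} for this family gives Proposition \ref{egorov}.

4. Take $\hbar=1$, $r=\sqrt h$ and $\widehat f\in C_c^\infty$. As $h\to0$, the function \eqref{rescaled} converges locally uniformly to $mf$, where $m$ has the quadratic phase $S_0$ and the constant amplitude $b(x_0,\eta_0)$. Up to a factor of modulus one, $m$ is the metaplectic operator of $dg$. Hence it is unitary and has the stated covariance. Since $\|\Phi_g\iota_{w,h}f\|\to\|f\|=\|mf\|$, the convergence holds in $L^2$. It is locally uniform in $(g,w)$, and it extends to all $f$ by density. This gives Proposition \ref{packets}.
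\end{proof}

\subsection{The Motion Group}

\begin{proof}[Proof of Proposition \ref{assembly}]
1. Let $P=C_0(T^*(G/K))$. By \cite[Theorem 5.7]{Kas}, there are elements $d\in KK^G(P,\C)$ and $d'\in KK^G(\C,P)$ with $d\otimes d'=1_P$ and $d'\otimes_Pd=\gamma$, and $\gamma$ restricts to $1$ on $K$. Hence $d$ induces isomorphisms
$$
 \K_*((P\otimes A)\rtimes G)\simeq\gamma\K_*(A\rtimes G),\qquad\K_*((P\otimes A)\rtimes G_0)\simeq\K_*(A\rtimes G_0).
$$
The algebra $P\otimes A$ is proper, so its maximal and reduced crossed products coincide. Thus $d'$, and with it $\gamma$, acts through the reduced crossed product of $A$. This proves the second assertion.

The map $\theta_*$ is a natural transformation between stable, split exact, homotopy invariant functors of $A$. It therefore commutes with all $KK^G$-morphisms \cite{Tho}. So it suffices to show that $\theta_*$ is bijective for $P\otimes A$.

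2. This algebra is induced from $K$. It has the form $(C_0(G)\otimes B)^K$ with $B=C_0(\fp^*)\otimes A$, where the invariants refer to right translations on $G$. Put $Z=K\backslash G$, and let $\mathcal E\to Z$ be the bundle of $L^2$-spaces of the cosets. Then
$$
 C_0(G)\rtimes G=\cK(L^2(Z,\mathcal E)),\qquad C_0(G)\rtimes G_0=C_0(T^*Z,\cK(\mathcal E)).
$$
Under these identifications $\theta_t$ is the semiclassical quantization on $Z$ with Planck constant $t$, for the connection on $G\to Z$ defined by $\fp$.

The manifold $Z$ is $K$-equivariantly diffeomorphic to $\fp$, so $\mathcal E$ is equivariantly trivial, with fibre $L^2(K)$. Moreover, $(C\otimes\cK(L^2(K)))^K=C\rtimes K$ for every $K$-algebra $C$. Thus $\theta_*$ becomes the map
$$
 \K^K_*(C_0(T^*\fp)\otimes B)\longrightarrow\K^K_*(B)
$$
induced by semiclassical quantization on $\fp$. This quantization takes the Bott class to $1$, by the computation on $\C^n$ in Step 3 of the proof of Proposition \ref{diagonal}. The map is therefore inverse to the equivariant Bott isomorphism.
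\end{proof}

\begin{thebibliography}{99}

\bibitem{Ati} M.~F. Atiyah. \emph{Elliptic Operators and Compact Groups}. Lecture Notes in Math. 401, Springer, 1974.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer. The index of elliptic operators I. \emph{Ann. of Math.} 87 (1968), 484--530.

\bibitem{BSS} A. Baldare, A. Savin and E. Schrohe. Fredholm criteria for $G$-pseudodifferential operators. arXiv:2605.14778.

\bibitem{BCH} P. Baum, A. Connes and N. Higson. Classifying space for proper actions and $K$-theory of group $C^*$-algebras. \emph{Contemp. Math.} 167 (1994), 240--291.

\bibitem{BV} N. Berline and M. Vergne. L'indice \'equivariant des op\'erateurs transversalement elliptiques. \emph{Invent. Math.} 124 (1996), 51--101.

\bibitem{BLTW} L. Boutet de Monvel, E. Leichtnam, X. Tang and A. Weinstein. Asymptotic equivariant index of Toeplitz operators and relative index of CR structures. arXiv:0808.1365.

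\bibitem{CEO} J. Chabert, S. Echterhoff and H. Oyono-Oyono. Shapiro's lemma for topological $K$-theory of groups. \emph{Comment. Math. Helv.} 78 (2003), 203--225.

\bibitem{Con} A. Connes. \emph{Noncommutative Geometry}. Academic Press, 1994.

\bibitem{CH} A. Connes and N. Higson. D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante. \emph{C. R. Acad. Sci. Paris S\'er. I} 311 (1990), 101--106.

\bibitem{CF} A. C\'ordoba and C. Fefferman. Wave packets and Fourier integral operators. \emph{Comm. Partial Differential Equations} 3 (1978), 979--1005.

\bibitem{EM} C. Epstein and R. Melrose. Contact degree and the index of Fourier integral operators. \emph{Math. Res. Lett.} 5 (1998), 363--381.

\bibitem{GKN} A. Gorokhovsky, N. de Kleijn and R. Nest. Equivariant algebraic index theorem. arXiv:1701.04041.

\bibitem{HK} N. Higson and G. Kasparov. $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space. \emph{Invent. Math.} 144 (2001), 23--74.

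\bibitem{Hor} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators IV}. Springer, 1985.

\bibitem{Kas} G. Kasparov. Equivariant $KK$-theory and the Novikov conjecture. \emph{Invent. Math.} 91 (1988), 147--201.

\bibitem{Kaw} T. Kawasaki. The index of elliptic operators over $V$-manifolds. \emph{Nagoya Math. J.} 84 (1981), 135--157.

\bibitem{Laf1} V. Lafforgue. $K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes. \emph{Invent. Math.} 149 (2002), 1--95.

\bibitem{Laf2} V. Lafforgue. Banach $KK$-theory and the Baum--Connes conjecture. \emph{Proc. ICM 2002}, arXiv:math/0304342.

\bibitem{LNT} E. Leichtnam, R. Nest and B. Tsygan. Local formula for the index of a Fourier integral operator. \emph{J. Differential Geom.} 59 (2001), 269--300.

\bibitem{Par} P.-E. Paradan. Localization of the Riemann--Roch character. \emph{J. Funct. Anal.} 187 (2001), 442--509.

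\bibitem{Per} D. Perrot. Local index theory for certain Fourier integral operators on Lie groupoids. arXiv:1401.0225.

\bibitem{Rie} M. Rieffel. Connes' analogue for crossed products of the Thom isomorphism. \emph{Contemp. Math.} 10 (1982), 143--154.

\bibitem{Sav} A. Savin. On the index of nonlocal elliptic operators for compact Lie groups. \emph{Cent. Eur. J. Math.} 9 (2011), 833--850.

\bibitem{SS1} A. Savin and E. Schrohe. Analytic and algebraic indices of elliptic operators associated with discrete groups of quantized canonical transformations. arXiv:1812.11550.

\bibitem{SS2} A. Savin and E. Schrohe. An index formula for groups of isometric linear canonical transformations. arXiv:2008.00734.

\bibitem{SSS} A. Savin, E. Schrohe and B. Sternin. Elliptic operators associated with groups of quantized canonical transformations. arXiv:1612.02981.

\bibitem{Ste} B. Sternin. On a class of nonlocal elliptic operators for compact Lie groups. Uniformization and finiteness theorem. \emph{Cent. Eur. J. Math.} 9 (2011), 814--832.

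\bibitem{Tho} K. Thomsen. The universal property of equivariant $KK$-theory. \emph{J. Reine Angew. Math.} 504 (1998), 55--71.

\bibitem{Tu} J.-L. Tu. La conjecture de Baum--Connes pour les feuilletages moyennables. \emph{$K$-Theory} 17 (1999), 215--264.

\bibitem{Zwo} M. Zworski. \emph{Semiclassical Analysis}. Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
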